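\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\sr}{\mathcal{SR}}
\newcommand{\slice}{\mathcal{S}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Du}{\mathcal{D}}
\newcommand{\Vo}{\mathcal{V}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\In}{\mathcal{L}}
\newcommand{\Ex}{\mathcal{X}}
\newcommand{\Fu}{\mathfrak{F}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf The Fueter-Sce-Qian phenomenon for $T$-regular functions\\ with steps of arbitrary parity}
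\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghiloni and Stoppato constructed a multi-step Fueter transform for strongly $T$-regular functions when the steps of the list $T$ are odd. They conjectured that this hypothesis can be removed.

The present work constructs the transform for every list $T$, on open sets that are convex in the directions of the even steps and may have holes with the same convexity. The transform extends those of Ghiloni-Stoppato and of Qian, and it is surjective when convexity holds in all the directions involved. Unless $T=(0,N)$, the convexity hypotheses are necessary for this construction. Moreover, no other definition works consistently on all open sets: a nonzero continuous transform that commutes with restrictions exists if, and only if, all the steps involved are odd.
\end{abstract}

\section{Introduction}

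This work removes the parity hypothesis from the multi-step Fueter-Sce theorem of~\cite{GS} and determines what must replace it. There are three results: a construction valid for all parities, a description of its natural domains, and an obstruction that applies to every local definition. We first recall the context.

Fueter~\cite{fueter} and Sce~\cite{sce} showed that, for odd $N$, the power $\Delta^{(N-1)/2}$ of the Laplacian of $\rr^{N+1}$ turns slice-monogenic functions into axially monogenic ones. For even $N$, Qian~\cite{qian} applied the corresponding Fourier multiplier to the negative powers of the variable, and treated the positive powers by Kelvin inversion. A biaxial theorem is due to Eelbode~\cite{eelbode}, a partial-slice one to Xu and Sabadini~\cite{XS}.

Ghiloni and Stoppato~\cite{unifiednotion,unifiedtheory} attached a function theory over a $*$-algebra $A$ to each list $T=(t_0,\ldots,t_\tau)$ with $0\leq t_0<\ldots<t_\tau=N$. Set $T_h:=(t_h,\ldots,t_\tau)$ and $q_h:=t_h-t_{h-1}$. Call the step $h$ \emph{odd} or \emph{even} according to the parity of $q_h$. The main result of~\cite{GS} assumes $A$ associative and $q_h=2n_h+1$ for all $h\leq\sigma$. It states that
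\begin{equation}\label{eq:GS}
\Delta_{T_\sigma}^{n_\sigma}\cdots\Delta_{T_1}^{n_1}
\end{equation}
maps strongly $T$-regular functions to strongly $T_\sigma$-regular $T$-functions. The last section of~\cite{GS} conjectures that a suitably defined transform does the same for every $T$.

Since then, Perotti~\cite{perotti} has proved a Fueter theorem over alternative algebras, again for odd steps. The closest works allowing an even step are two papers of Huo, Sabadini and Xu, both for $\tau=1$ and Clifford algebras. In~\cite{HSX1}, the fractional Laplacian is applied term by term to principal parts of Laurent series. In~\cite{HSX2}, Kelvin polynomial bases yield a topological isomorphism between the two function classes on balls and spherical shells, as well as a right inverse of the Fueter-Sce map for an odd step.

A $T$-symmetric open set $\Omega_D$ is described by a set $D$ of points $(\alpha,\beta_1,\ldots,\beta_\tau)$. We call $D$ \emph{$h$-convex} if it is stable under $\beta_h\mapsto t\beta_h$ for $-1\leq t\leq1$. Our main theorem concerns the transform $\Fu_\sigma$ of Definition~\ref{def:transform}.

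\begin{theorem}\label{thm:A}
Let $T$ be arbitrary and $1\leq\sigma\leq\tau$. Let $D$ be open and $Z\subset D$ compact, possibly empty. Assume both to be symmetric, and $h$-convex for every even step $h\leq\sigma$. Set $\Omega:=\Omega_{D\setminus Z}$.
\begin{enumerate}
\item For every strongly $T$-regular $f:\Omega\to A$, the function $\Fu_\sigma f$ is strongly $T_\sigma$-regular and is a $T$-function. If the first $\sigma$ steps are odd, then $\Fu_\sigma$ is the operator~\eqref{eq:GS}.
\item If $D$ and $Z$ are $h$-convex for all $h\leq\sigma$, then every strongly $T_\sigma$-regular $T$-function on $\Omega$ has the form $\Fu_\sigma f$. Moreover, the two function classes are isomorphic as topological right $A$-modules.
\end{enumerate}
\end{theorem}

Odd steps impose no condition in part 1, which therefore contains the main theorem of~\cite{GS}. Balls, punctured balls, shells and exteriors of balls, centered on the mirror, satisfy all the hypotheses for every $T$. The transform is given by explicit integrals. On principal parts, each of its steps is, up to sign, the termwise fractional Laplacian (Proposition~\ref{prop:qian}).

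\begin{theorem}\label{thm:B}
Let $T\neq(0,N)$. For a connected $D$ meeting the mirror, the convexity hypothesis in part 1 of Theorem~\ref{thm:A} is necessary for $\Fu_1f,\ldots,\Fu_\sigma f$ to extend analytically to $\Omega_D$ for all $f$. The same is true of the hypothesis on $Z$, if the complement of $Z$ is connected.
\end{theorem}

The precise statement is Theorem~\ref{thm:optimal}. The conjecture leaves the definition of the transform open, so one might hope that another definition works on all open sets, as~\eqref{eq:GS} does. This is not the case.

\begin{theorem}\label{thm:C}
Consider families of continuous $\rr$-linear maps, one for each $T$-symmetric open set, that send strongly $T$-regular functions to strongly $T_\sigma$-regular $T$-functions and commute with restrictions. A nonzero family exists if, and only if, $q_1,\ldots,q_\sigma$ are all odd.
\end{theorem}

No invariance, homogeneity or finiteness of order is assumed in Theorem~\ref{thm:C}.

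Several of our tools are classical. The operator $\Vo$ below is Dunkl's rank-one intertwining operator~\cite{dunkl}, whose even part is the Poisson integral of axially symmetric potential theory~\cite{weinstein}. Integrals of this kind, in the form of Radon and dual Radon transforms, were used in~\cite{CLSS} to relate slice-monogenic and monogenic functions. The factorization of the Fueter-Sce map through Cauchy-Kovalevskaya extensions appears in~\cite{DDG,XS}, and the operator $\Lambda$ below in~\cite{PQS}. Binosi and Perotti~\cite{BP} described $T$-regularity by Dunkl operators on the whole space; we use Dunkl operators on one slice instead. Our treatment of principal parts is an instance of Hadamard's method of descent~\cite{hadamard}, and Theorem~\ref{thm:C} is akin to the failure of Huygens' principle in even space dimension.

After the preliminaries of Section~\ref{sec:prelim}, Section~\ref{sec:slice} reduces the problem to one slice and Section~\ref{sec:operators} studies three operators in one variable. Sections~\ref{sec:main}, \ref{sec:optimal} and~\ref{sec:local} prove the three theorems.

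\section{Preliminaries}\label{sec:prelim}

We work in the setting of~\cite{GS}. Thus $A$ is a finite-dimensional associative real $*$-algebra, and $V\subseteq A$ is a hypercomplex subspace with orthonormal basis $v_0=1,v_1,\ldots,v_N$. For $s,t\geq1$ we have $v_s^c=-v_s$ and $v_sv_t+v_tv_s=-2\delta_{st}$. Fix $T=T_0=(t_0,\ldots,t_\tau)$ with $\tau\geq1$, and fix $\sigma\in\{1,\ldots,\tau\}$.

Each $x\in V$ splits as $x^0+x^1+\ldots+x^\tau$. Here $x^0$ lies in the \emph{mirror} $\operatorname{Span}(v_0,\ldots,v_{t_0})$, and $x^h$ lies in the \emph{$h$-th block} $\operatorname{Span}(v_{t_{h-1}+1},\ldots,v_{t_h})$. Let $\torus$ be the product of the unit spheres of the blocks. We set
\[k_h:=\frac{q_h-1}2=n_h+\frac{\epsilon_h}2\quad(n_h\in\nn,\ \epsilon_h\in\{0,1\}),\qquad d:=t_0+\tau+1,\qquad d_\rho:=d+2k_1+\ldots+2k_\rho.\]
Points of $\rr^d$ are written $y=(\alpha,\beta)$, with $\alpha$ in the mirror and $\beta\in\rr^\tau$. Let $\partial_h:=\partial_{\beta_h}$, and let $r_h$ be the reflection in the hyperplane $H_h:=\{\beta_h=0\}$. When $h$ is fixed, we write $y=(y',\beta_h)$, we denote by $\Delta'$ the Laplacian in $y'$, and we denote by $\phi^e,\phi^o$ the even and odd parts of $\phi$ in $\beta_h$.

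A set $D\subseteq\rr^d$ is \emph{symmetric} if it is invariant under $r_1,\ldots,r_\tau$. In this case we put
\[\Omega_D:=\{\alpha+\beta J:(\alpha,\beta)\in D,\ J\in\torus\},\qquad\beta J:=\beta_1J_1+\ldots+\beta_\tau J_\tau.\]
For $K=\{h_1<\ldots<h_p\}\subseteq\{1,\ldots,\tau\}$, let $J_K:=J_{h_1}\cdots J_{h_p}$. A \emph{$T$-function} on $\Omega_D$ is a function
\[f(\alpha+\beta J)=\sum_KJ_KF_K(\alpha,\beta),\]
where $F_K:D\to A$ is odd in $\beta_h$ for $h\in K$ and even in $\beta_h$ for $h\notin K$. The $T$-functions form a right $A$-module $\slice_T(\Omega_D)$.

Let $D$ be open. The operators $\debar_T$ and $\Delta_T$ act on each slice $\{\alpha+\beta J\}$, with $J$ fixed, as the Cauchy-Riemann operator $\sum_{s\leq t_0}v_s\partial_{\alpha_s}+\sum_hJ_h\partial_h$ and as the Laplacian. The $T$-functions annihilated by $\debar_T$ are called \emph{strongly $T$-regular}, and they form the module $\sr_T(\Omega_D)$.

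Fix $I\in\torus$ and identify $\rr^d$ with the slice through $I$. The \emph{trace} of $f$ is $\phi(\alpha,\beta):=f(\alpha+\beta I)$. We use the following facts from~\cite[\S2 and \S4]{GS}.
\begin{itemize}
\item The map $f\mapsto\phi$ is a bijection from $\slice_T(\Omega_D)$ onto the set of all functions $D\to A$. The terms $I_KF_K$ are the parity components of $\phi$.
\item A $T$-function is smooth if, and only if, its trace is. In this case it is a $T_\rho$-function for every $\rho$.
\item Strongly $T_\rho$-regular functions are real analytic.
\end{itemize}

We also use the Cauchy formula and the Laurent expansion of monogenic functions~\cite{BDS}. They apply because $A$ is a left Clifford module. Up to a constant, the Cauchy kernel in dimension $m$ is $E_m(x):=x^c/\Vert x\Vert^m$.

\section{Reduction to one slice}\label{sec:slice}

For $\kappa\geq0$, consider the Dunkl operator
\[\Du_h^{[\kappa]}\phi:=\partial_h\phi+2\kappa\,\beta_h^{-1}\phi^o,\qquad\Du_h:=\Du_h^{[k_h]}.\]
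Dunkl operators in distinct variables commute. For $0\leq\rho\leq\tau$, set
\[\debar^{(\rho)}:=\sum_{s=0}^{t_0}v_s\partial_{\alpha_s}+\sum_{h\leq\rho}I_h\Du_h+\sum_{h>\rho}I_h\partial_h,\qquad\partial^{(\rho)}:=2\partial_{\alpha_0}-\debar^{(\rho)},\]
\[\Delta^{(\rho)}:=\partial^{(\rho)}\debar^{(\rho)}=\sum_{s=0}^{t_0}\partial_{\alpha_s}^2+\sum_{h\leq\rho}\Du_h^2+\sum_{h>\rho}\partial_h^2.\]
For a symmetric open set $D$, let $\M_\rho(D)$ be the kernel of $\debar^{(\rho)}$ in $\mathscr{C}^\infty(D,A)$. The next statement reformulates and slightly extends the computations of~\cite[\S5]{GS}.

\begin{proposition}\label{prop:trace}
Let $f$ be a smooth $T$-function with trace $\phi$. Then $\debar_{T_\rho}f$ and $\Delta_{T_\rho}f$ are $T$-functions, with traces $\debar^{(\rho)}\phi$ and $\Delta^{(\rho)}\phi$. Hence taking traces identifies $\sr_{T_\rho}(\Omega_D)\cap\slice_T(\Omega_D)$ with $\M_\rho(D)$.
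\end{proposition}

\begin{proof}
By continuity, we may work where all $\beta_h=\Vert x^h\Vert$ are positive. For $h\leq\rho$, the $h$-th block contributes to $\debar_{T_\rho}$ the operator $\sum v_s\partial_{x_s}$, summed over that block. This operator maps $J_h=x^h/\Vert x^h\Vert$ to $-2k_h/\beta_h$. Therefore it maps $J_KF_K$ to $J_hJ_K\partial_hF_K$ if $h\notin K$, and to $J_hJ_K(\partial_h+2k_h/\beta_h)F_K$ if $h\in K$. In both cases the result is $J_hJ_K\Du_hF_K$. For $h>\rho$, the contribution is $J_hJ_K\partial_hF_K$.

Finally, $J_hJ_K=\pm J_{K\bigtriangleup\{h\}}$ and $v_sJ_K=\pm J_Kv_s$ for $s\leq t_0$, with signs independent of $J$. This proves the claim about $\debar_{T_\rho}$. The other one follows from $\Delta_{T_\rho}=(2\partial_{x_0}-\debar_{T_\rho})\debar_{T_\rho}$.
\end{proof}

Let $W_\rho:=\operatorname{Span}(v_0,\ldots,v_{t_\rho},I_{\rho+1},\ldots,I_\tau)$, a $T_\rho$-slice of dimension $d_\rho$. The \emph{lift} $\phi^\uparrow$ of $\phi$ is the restriction of $f$ to $W_\rho$. If $\phi\in\M_\rho(D)$, then $\phi^\uparrow$ is monogenic, hence harmonic. So the elements of $\M_\rho(D)$ are real analytic, and locally uniform convergence makes $\M_\rho(D)$ a Fr\'echet space. Since the blocks can be permuted, analyticity also holds when the operators $\Du_h$ are used in any other set of directions.

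For a symmetric compact set $Z$, let $\M_\rho^\infty(Z)$ consist of the elements of $\M_\rho(\rr^d\setminus Z)$ that vanish at infinity. It is a closed subspace, by the maximum principle. For $a>0$, let $\Sigma^a$ be the Fr\'echet space of smooth functions on $\rr^d\setminus Z$ such that $\partial^\gamma\psi=O(|y|^{-a-|\gamma|})$ at infinity for all $\gamma$.

\begin{lemma}\label{lem:split}
If $Z\subset D$, then $\M_\rho(D\setminus Z)=\M_\rho(D)\oplus\M_\rho^\infty(Z)$ topologically. Moreover, $\M_\rho^\infty(Z)\subset\Sigma^{d_\rho-1}$ continuously.
\end{lemma}

\begin{proof}
Let $\chi\in\mathscr{C}_c^\infty(D,\rr)$ be invariant under all $r_h$ and equal to $1$ near $Z$. Given $\phi\in\M_\rho(D\setminus Z)$, the function $\psi:=\debar^{(\rho)}((1-\chi)\phi)$ is smooth with compact support.

Convolution with the fundamental solution of the Laplacian of $W_\rho$ maps lifts to lifts. Indeed, integrate a kernel depending on $\Vert x^h-tJ_h\Vert$ over the unit vectors $J_h$. Against $1$, we obtain a radial function of $x^h$. Against $J_h$, we obtain a radial function times $x^h/\Vert x^h\Vert$.

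So the Newtonian potential of $\psi^\uparrow$ is a lift $u^\uparrow$, with $\Delta^{(\rho)}u=\psi$. Then
\[\phi_{\rm in}:=(1-\chi)\phi-\partial^{(\rho)}u\in\M_\rho(D),\qquad\phi_{\rm ex}:=\chi\phi+\partial^{(\rho)}u\in\M_\rho^\infty(Z)\cap\Sigma^{d_\rho-1}\]
depend continuously on $\phi$ and add up to $\phi$. The decomposition is unique by Liouville's theorem. The last claim follows by taking $D=\rr^d$.
\end{proof}

On $T$-regular functions, the operator $-\partial_h^2$ splits into two first order factors, which we now construct. For $\rho<h$, write
\[\debar^{(\rho)}=\bar\delta+I_h\partial_h,\qquad\partial^{(\rho)}=\delta-I_h\partial_h,\]
and define
\[S_h^{(\rho)}\phi:=\bar\delta\phi^e+\delta\phi^o,\qquad\widetilde S_h^{(\rho)}\phi:=\delta\phi^e+\bar\delta\phi^o.\]

\begin{lemma}\label{lem:S}
The operators $\partial_h,S_h^{(\rho)},\widetilde S_h^{(\rho)}$ preserve $\M_\rho(D)$, and $S_h^{(\rho)}\widetilde S_h^{(\rho)}=-\partial_h^2$ on $\M_\rho(D)$. If $D$ is $h$-convex, then $\partial_h$ and $S_h^{(0)}$ map $\M_0(D)$ onto itself.
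\end{lemma}

\begin{proof}
The operators $\delta,\bar\delta$ commute with each other, with $\partial_h$ and with $r_h$. They satisfy $I_h\delta=\bar\delta I_h$, $I_h\bar\delta=\delta I_h$ and $\delta\bar\delta=\Delta^{(\rho)}-\partial_h^2$. The equation $\debar^{(\rho)}\phi=0$ is the system
\[\bar\delta\phi^e+I_h\partial_h\phi^o=0,\qquad\bar\delta\phi^o+I_h\partial_h\phi^e=0.\]
Applying $\bar\delta$ to the first equation and $\delta$ to the second gives the same system for $S_h^{(\rho)}\phi$. Exchanging these roles gives it for $\widetilde S_h^{(\rho)}\phi$. The product of the two operators is $\delta\bar\delta$, which equals $-\partial_h^2$ on $\M_\rho(D)$.

Now let $\rho=0$, let $D$ be $h$-convex and let $\psi\in\M_0(D)$. The Laplacian is surjective on the smooth functions of any open set~\cite{malgrange}. So we can solve $\Delta'w=-I_h\psi(\cdot,0)$ on $D\cap H_h$. Put
\[\phi(y',\beta_h):=\int_0^{\beta_h}\psi(y',s)\,ds+\delta w(y').\]
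Then $\partial_h\phi=\psi$ and $\debar^{(0)}\phi=I_h\psi(\cdot,0)+\Delta'w=0$. Thus $\partial_h$ is onto. Hence so are $\partial_h^2$ and $S_h^{(0)}$.
\end{proof}

\section{Three operators in one variable}\label{sec:operators}

In this section $h$ is fixed and is omitted from $\beta_h,\partial_h,k_h,n_h$ and from the names of the operators. The operators we define have real coefficients and commute with $r_h$. They also commute with derivatives and Dunkl operators in the other variables.

By Whitney's theorem~\cite{whitney}, a smooth function can be written as $\phi=a(u)+\beta\,b(u)$, where $u=\beta^2$ and $a,b$ are smooth in $(y',u)$. In these terms,
\begin{equation}\label{eq:ab}
\Du^{[\kappa]}:(a,b)\longmapsto\big((2\kappa+1)b+2ub',\ 2a'\big).
\end{equation}

Our first operator is $\Lambda\phi:=\beta^{-1}\partial\phi^e+\partial(\beta^{-1}\phi^o)$, that is, $(a,b)\mapsto(2a',2b')$. It is defined on every symmetric open set, and~\eqref{eq:ab} gives
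\begin{equation}\label{eq:Lambda}
\Du^{[\kappa+1]}\Lambda=\Lambda\Du^{[\kappa]},\qquad(\Du^{[\kappa]})^2=\partial^2+2\kappa\Lambda.
\end{equation}

The second operator is defined on $h$-convex open sets. It is $\Vo:=\mathrm{id}$ if $k=0$, and otherwise
\[\Vo\phi(y',\beta):=\frac k\lambda\int_{-1}^1\phi(y',t\beta)(1+t)(1-t^2)^{k-1}dt,\qquad\lambda=\lambda_h:=\frac{\sqrt\pi\,\Gamma(k+1)}{\Gamma(k+\frac12)}.\]

\begin{lemma}\label{lem:V}
If $D$ is $h$-convex, then $\Vo$ is a topological automorphism of $\mathscr{C}^\infty(D,A)$ and $\Du\Vo=\Vo\partial$. If $k=n$ is an integer, then $\lambda\Vo\partial^{2n}=2^nn!\,\Lambda^n$. In that case $\Vo^{-1}$ is a polynomial in $\beta\partial$ and $r_h$, and the identities
\[\partial\Vo^{-1}=\Vo^{-1}\Du,\qquad2^nn!\,\Vo^{-1}\Lambda^n=\lambda\partial^{2n}\]
hold on every symmetric open set.
\end{lemma}

\begin{proof}
All the operators involved act continuously on the smooth functions of an interval $(-b,b)$, so it suffices to check identities on monomials. With $j=\lceil m/2\rceil$ and Pochhammer's notation,
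\[\Vo\beta^m=\frac{(\frac12)_j}{(k+\frac12)_j}\,\beta^m.\]
This gives $\Du\Vo=\Vo\partial$. For $k=n$ and $i=\lfloor m/2\rfloor$, both $\lambda\Vo\partial^{2n}$ and $2^nn!\Lambda^n$ map $\beta^m$ to $4^nn!\,i(i-1)\cdots(i-n+1)\beta^{m-2n}$.

To invert $\Vo$, put
\[\theta\phi:=\tfrac12(\beta\partial\phi+\phi^o),\qquad M\phi(y',\beta):=\frac12\int_{-1}^1\phi(y',t\beta)\frac{(1+t)|t|}{\sqrt{1-t^2}}\,dt.\]
Then $\theta\beta^m=j\beta^m$ and $M\beta^m=j!\,\beta^m/(\frac32)_j$. Therefore
\[\Vo^{-1}=\frac{(\theta+\frac12)_n}{(\frac12)_n}\quad\text{if }k=n,\qquad\Vo^{-1}=\frac{(\theta+1)_n(2\theta+1)}{n!}\,M\quad\text{if }k=n+\tfrac12.\]
The last two identities of the statement only involve derivatives and reflections. They hold on $\rr^d$, hence on every symmetric open set.
\end{proof}

The third operator is an Abel transform, defined outside an $h$-convex symmetric compact set $Z$:
\[\Ab\phi(y',\beta):=\int_\rr\Big(\phi^e(y',R)+\frac\beta R\,\phi^o(y',R)\Big)dt,\qquad R:=\sqrt{\beta^2+t^2}.\]
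It maps $a(u)$ to $\int_\rr a(u+t^2)\,dt$, and likewise for $b$.

\begin{lemma}\label{lem:A}
For $p>0$, the maps $\Lambda:\Sigma^p\to\Sigma^{p+2}$ and (if $Z$ is $h$-convex) $\Ab:\Sigma^{p+1}\to\Sigma^p$ are continuous. Moreover,
\[\Du^{[\kappa]}\Ab=\Ab\Du^{[\kappa+\frac12]}\ \text{ and }\ \Lambda\Ab=\Ab\Lambda\ \text{ on }\Sigma^{p+1},\qquad\Ab^2\Lambda=-2\pi\ \text{ on }\Sigma^p.\]
\end{lemma}

\begin{proof}
By Whitney's theorem, $\Lambda\phi$ is smooth in $y$ and the integrand of $\Ab\phi$ is smooth in $(y,t)$. On a spherical shell, both depend continuously on $\phi$ in the $\mathscr{C}^\infty$ topology. Rescaling large shells to a fixed one shows that $\Lambda$ gains two orders of decay, and that the integrand obeys in $(y,t)$ the same estimates as $\phi$. Integration in $t$ loses one order.

The first identity follows from~\eqref{eq:ab} and from $\int2t^2b'(u+t^2)\,dt=-\int b(u+t^2)\,dt$. The second is differentiation under the integral sign. The third holds because, in polar coordinates, $\Ab^2$ maps $a$ to $\pi\int_u^\infty a$.
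\end{proof}

\section{The Fueter-Sce-Qian phenomenon for $T$-functions}\label{sec:main}

We attach two operators to each step.

\begin{definition}\label{def:steps}
If the step $h$ is odd, we set $\In_h:=\Ex_h:=2^{n_h}n_h!\,\Lambda_h^{n_h}$. If it is even, we set
\[\In_h:=\lambda_h\Vo_h\,\partial_h^{2n_h}S_h^{(h-1)},\qquad\Ex_h:=-\frac{2^{n_h}\Gamma(k_h+1)}{\sqrt\pi}\,\Ab_h\Lambda_h^{n_h+1}.\]
We call $\In_h$ the \emph{interior step} and $\Ex_h$ the \emph{exterior step}.
\end{definition}

By Lemma~\ref{lem:V}, on an $h$-convex set one formula covers both parities. For $k_h>0$, with $S_h=S_h^{(h-1)}$,
\[\In_h\phi(y',\beta_h)=k_h\int_{-1}^1\big(\partial_h^{2n_h}S_h^{\epsilon_h}\phi\big)(y',t\beta_h)\,(1+t)(1-t^2)^{k_h-1}dt.\]
As operators on $T$-functions, $\In_h$ and $\Ex_h$ do not depend on $I$. Indeed, their action on the components $F_K$ involves $I$ only through the signs met in the proof of Proposition~\ref{prop:trace}.

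\begin{proposition}\label{prop:steps}
Let $D$ be open and $Z$ compact, both symmetric. If the step $h$ is even, assume them to be $h$-convex. Then
\[\In_h:\M_{h-1}(D)\to\M_h(D),\qquad\Ex_h:\M_{h-1}^\infty(Z)\to\M_h^\infty(Z)\]
are continuous and right $A$-linear. If the step is odd, both agree with $(\Delta^{(h)})^{n_h}$. If $Z$ is $h$-convex, then $\Ex_h$ is an isomorphism, and its inverse is a constant multiple of $\Ab_h^{2k_h}$.
\end{proposition}

\begin{proof}
The operator $\debar^{(h)}$ is obtained from $\debar^{(h-1)}$ by replacing $\partial_h$ with $\Du_h$. By~\eqref{eq:Lambda} and Lemmas~\ref{lem:V} and~\ref{lem:A}, we have $\Du_h\Vo_h=\Vo_h\partial_h$ and $\Du_h\Ex_h=\Ex_h\partial_h$. Together with Lemma~\ref{lem:S}, this proves the first claim.

Let the step be odd and let $\phi\in\M_{h-1}$. By the first identity in~\eqref{eq:Lambda}, the function $\Lambda_h^i\phi$ is annihilated by $\Delta^{(h-1)}-\partial_h^2+(\Du_h^{[i]})^2$. By the second, $\Delta^{(h)}\Lambda_h^i\phi=2(n_h-i)\Lambda_h^{i+1}\phi$. Iterating, we get $(\Delta^{(h)})^{n_h}\phi=2^{n_h}n_h!\,\Lambda_h^{n_h}\phi$.

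Finally, $\M_h^\infty(Z)\subset\Sigma^{d_{h-1}-1+2k_h}$ by Lemma~\ref{lem:split}, and $d_{h-1}-1>0$. So Lemma~\ref{lem:A} shows that $\Ab_h^{2k_h}$ is defined on $\M_h^\infty(Z)$, and that $\partial_h\Ab_h^{2k_h}=\Ab_h^{2k_h}\Du_h$. Thus $\Ab_h^{2k_h}$ takes values in $\M_{h-1}^\infty(Z)$. Its composition with $\Ex_h$, in either order, is a nonzero constant times $(\Ab_h^2\Lambda_h)^{n_h+\epsilon_h}=(-2\pi)^{n_h+\epsilon_h}$.
\end{proof}

\begin{definition}\label{def:transform}
Let $D,Z,\Omega$ be as in Theorem~\ref{thm:A}. Split the trace of $f\in\sr_T(\Omega)$ as $\phi_{\rm in}+\phi_{\rm ex}$, according to Lemma~\ref{lem:split}. The \emph{$\sigma$-th Fueter transform} $\Fu_\sigma f$ is the $T$-function with trace
\[\In_\sigma\cdots\In_1\,\phi_{\rm in}+\Ex_\sigma\cdots\Ex_1\,\phi_{\rm ex}.\]
\end{definition}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
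Part 1 follows from Propositions~\ref{prop:trace} and~\ref{prop:steps}. These also show that $\Fu_\sigma$ is continuous and right $A$-linear.

For part 2, let $Q_h:=\partial_h^{2n_h}(S_h^{(0)})^{\epsilon_h}$. Lemma~\ref{lem:V} gives $S_h^{(h-1)}\Vo_1\cdots\Vo_{h-1}=\Vo_1\cdots\Vo_{h-1}S_h^{(0)}$. Therefore
\begin{equation}\label{eq:factor}
\In_\sigma\cdots\In_1=\lambda_1\cdots\lambda_\sigma\;\Vo_1\cdots\Vo_\sigma\;Q_\sigma\cdots Q_1\qquad\text{on }\M_0(D).
\end{equation}
By Lemma~\ref{lem:S}, each $Q_h$ maps $\M_0(D)$ onto itself. By Lemma~\ref{lem:V}, $\Vo_1\cdots\Vo_\sigma$ is an isomorphism $\M_0(D)\to\M_\sigma(D)$. By Proposition~\ref{prop:steps}, $\Ex_\sigma\cdots\Ex_1$ is an isomorphism $\M_0^\infty(Z)\to\M_\sigma^\infty(Z)$.

Lemma~\ref{lem:split}, applied with $\rho=0$ and with $\rho=\sigma$, now shows that $\Fu_\sigma$ is onto. It also shows that
\[\phi\longmapsto\Vo_1\cdots\Vo_\sigma\,\phi_{\rm in}+\Ex_\sigma\cdots\Ex_1\,\phi_{\rm ex}\]
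is a topological isomorphism $\M_0(D\setminus Z)\to\M_\sigma(D\setminus Z)$.
\end{proof}

\begin{corollary}
Under the hypotheses of part 2 of Theorem~\ref{thm:A}, the kernel of $\Fu_\sigma$ corresponds to $\{\phi\in\M_0(D):Q_\sigma\cdots Q_1\phi=0\}$. If $\sigma=\tau$, the image of $\Fu_\tau$ is the module of all monogenic $T$-functions on $\Omega$.
\end{corollary}

We now compare our transform with Qian's. The operator $\Ex_h$ is the first exterior step of the list $T_{h-1}$, restricted to $T$-functions. So it suffices to discuss $h=1$, for an arbitrary list.

\begin{proposition}\label{prop:qian}
Let $\mu$ be a compactly supported $A$-valued distribution on $H_1$ and let $\phi=E_d*\mu$. Outside any symmetric compact set $Z\subset H_1$ containing the support of $\mu$,
\[(\Ex_1\phi)^\uparrow=(-1)^{n_1}(-\Delta_{W_1})^{k_1}(E_d*\mu).\]
On the right, the convolution is taken in $W_1$ and the power is the Fourier multiplier $|\xi|^{2k_1}$.

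Moreover, if $Z$ is a closed ball centered at $0$, then every element of $\M_0^\infty(Z)$ is the sum of a series of such functions, with each $\mu$ supported at $0$. The operator $\Ex_1$ can be applied to this series term by term.
\end{proposition}

\begin{proof}
Write $k=k_1$. In $W_1\simeq\rr^{d+2k}$, the kernel $E_d$ is locally integrable. So is its Fourier transform, a multiple of $\xi^c|\xi|^{-2k-2}$. The formula of~\cite[p.~73]{stein}, used in the same way in~\cite[\S3]{HSX1}, gives
\[(-\Delta_{W_1})^kE_d=c\,E_{d+2k},\qquad c=4^k\,\Gamma(k+1)\frac{\Gamma(\frac d2+k)}{\Gamma(\frac d2)}.\]
On the other hand, put $w=|y'|^2+u$. Then
\[\Lambda w^{-s}=-2s\,w^{-s-1},\qquad\Ab w^{-s}=\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\,w^{\frac12-s}.\]
It follows that $\Ex_1E_d=(-1)^{n_1}c\,E_{d+2k}$. Lifting, $\Ex_1$ and the multiplier all commute with convolution by $\mu$. This proves the first claim.

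For the second, use the Laurent expansion, whose terms are sums of functions $(\partial^\gamma E_d)\,a$ with $a\in A$. Since $E_d$ is also right monogenic, $\partial_1E_d$ is a right $A$-linear combination of the other first derivatives of $E_d$. So the derivatives in $\beta_1$ can be eliminated. The last claim follows from the continuity of $\Ex_1$.
\end{proof}

\begin{example}\label{ex:qian}
Let $T=(0,N)$ with $N$ even. Then $S_1^{(0)}=\partial_\alpha$, and $\In_1=(-1)^{n_1}\lambda_1\Vo_1\partial_\alpha^{N-1}$ on $\M_0$. Hence $\Fu_1x^j=0$ for $0\leq j<N-1$. For $j\geq N-1$, the function $\Fu_1x^j$ is a nonzero multiple of the axially monogenic polynomial equal to $x_0^{j-N+1}$ on $\rr$. Up to normalization, these polynomials are the monomials that Qian obtains by Kelvin inversion. The negative powers are covered by Proposition~\ref{prop:qian}.
\end{example}

The next example has two even steps.

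\begin{example}
Let $A=C\ell(0,4)$, $V=\rr^5$ and $T=(0,2,4)$, so that $k_1=k_2=\frac12$ and $\lambda_1=\lambda_2=\frac\pi2$. Superscripts on $x$ denote blocks. The strongly $T$-regular polynomial
\[f=x_0^3+3x_0^2x^2-3x_0\Vert x^1\Vert^2+6x_0x^1x^2-3\Vert x^1\Vert^2x^2\]
has transforms
\[\Fu_1f=\tfrac{3\pi}2\,(2x_0x^2-x_0x^1+x^1x^2),\qquad\Fu_2f=\tfrac{3\pi^2}4\,(2x_0-x^1+2x^2).\]
As a check, $\debar_{T_1}$ maps the first bracket to $(2x^2-x^1)+(2x_0-2x^2)+(x^1-2x_0)=0$. The operator $\debar_{T_2}$ maps the second bracket to $2+2-4=0$.
\end{example}

\section{Optimality of the convexity hypotheses}\label{sec:optimal}

In this section $T\neq(0,N)$, that is, $d\geq3$. We first show that an even step spreads a point singularity along a line.

\begin{lemma}\label{lem:line}
Let $h$ be an even step and let $p=(p',b)$ with $b\geq0$. Put $u(y):=|y-p|^{2-d}+|y-r_hp|^{2-d}$. Consider either of the following cases:
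\begin{enumerate}
\item $U=\Vo_hu$ and $\beta^*>b$;
\item $U=\Ab_h\Lambda_h^{n_h+1}u$ and $0\leq\beta^*<b$.
\end{enumerate}
Let $P$ be a nonzero real homogeneous polynomial in $d-1$ variables. Then $P(\partial_{y'})U$ does not extend smoothly from $\{y'\neq p'\}$ to a neighborhood of $(p',\beta^*)$.
\end{lemma}

\begin{proof}
Suppose it does. Then $P(\partial_{y'})^2U$ extends as well. The function $U$ is radial in $y'-p'$, and the average of $P(O\xi)^2$ over the orthogonal group is a positive multiple of $|\xi|^{2\deg P}$. By averaging, $(\Delta')^\ell U$ is bounded near $(p',\beta^*)$ for every $\ell\geq\deg P$. Fix such an $\ell$ with $\ell\geq k:=k_h$.

Move $(\Delta')^\ell$ under the integral sign, where it acts on $u(y',s)$ as $(-\partial_s^2)^\ell$. In the two cases, the integrals are constant multiples of
\[\int_{-\beta^*}^{\beta^*}\partial_s^{2\ell}u\,\Big(1-\frac{s^2}{\beta^{*2}}\Big)^{k-1}ds,\qquad\int_{\beta^*}^\infty\big((s^{-1}\partial_s)^{n_h+1}\partial_s^{2\ell}u\big)\frac{s\,ds}{\sqrt{s^2-\beta^{*2}}}.\]
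In the first integral, the two terms of $u$ contribute equally. Insert a cut-off function $\chi\geq0$, equal to $1$ near $s=b$ and with small support, and integrate by parts. As $y'\to p'$, we obtain
\[(\Delta')^\ell U(y',\beta^*)=c\int\frac{\chi(s)\,w^{(2\ell)}(s)}{(|y'-p'|^2+(s-b)^2)^{\frac d2-1}}\,ds+O(1),\qquad c\neq0.\]
Here $w(s)=(1-s^2/\beta^{*2})^{k-1}$ in the first case, and $w(s)=s(s^2-\beta^{*2})^{-k-1}$ in the second.

We claim that $w^{(2\ell)}(b)\neq0$. In the first case, $w$ is a power series in $s^2$. Since $k$ is not an integer, its coefficients of index at least $k$ are nonzero and have the same sign. In the second case, $w$ is a series of negative powers of $s$ with nonnegative coefficients, not all zero. This proves the claim.

Since $d\geq3$, the function $|s-b|^{2-d}$ is not integrable at $b$. So the last integral is unbounded, a contradiction.
\end{proof}

We can now state and prove Theorem~\ref{thm:B} in its precise form.

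\begin{theorem}\label{thm:optimal}
Let $T\neq(0,N)$.
\begin{enumerate}
\item Let $D$ be a connected symmetric open set containing a ball $B$ centered on the mirror. Then $D$ is $h$-convex for every even step $h\leq\sigma$ if, and only if, $\In_\rho\cdots\In_1(\phi_{|B})$ extends real analytically to $D$ for all $\phi\in\M_0(D)$ and all $\rho\leq\sigma$.
\item Let $Z$ be a symmetric compact set with connected complement, contained in a closed ball $B$ centered at $0$. Then $Z$ is $h$-convex for every even step $h\leq\sigma$ if, and only if, $\Ex_\rho\cdots\Ex_1(\phi_{|\rr^d\setminus B})$ extends real analytically to $\rr^d\setminus Z$ for all $\phi\in\M_0^\infty(Z)$ and all $\rho\leq\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Convexity is sufficient by Proposition~\ref{prop:steps}. For the converse, assume that the extensions exist, and let $h\leq\sigma$ be the first even step for which convexity fails. In the two cases, respectively, put
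\[(X,X_0,\mathcal U):=(D,\ B,\ \Vo_h),\qquad(X,X_0,\mathcal U):=(\rr^d\setminus Z,\ \rr^d\setminus B,\ \Ab_h\Lambda_h^{n_h+1}).\]

We first undo the steps $j<h$. Let $R_j:=\Ab_j^{2k_j}$ if we are in case 2 and the step $j$ is even. Otherwise, let $R_j:=\Vo_j^{-1}$. By the choice of $h$ and by Lemmas~\ref{lem:V} and~\ref{lem:A}, each $R_j$ is defined on $X$ and satisfies $\partial_jR_j=R_j\Du_j$.

The extension $g$ of the $h$-th transform of $\phi$ lies in $\M_h(X)$, by analytic continuation. Hence $R_1\cdots R_{h-1}g$ solves the Cauchy-Riemann equation with a Dunkl operator in the direction $h$ only. In particular, it is real analytic on $X$. On $X_0$ it equals a nonzero constant times $\mathcal UQ\phi$, where:
\begin{itemize}
\item in case 1, $Q=Q_h\cdots Q_1$, by~\eqref{eq:factor};
\item in case 2, $Q$ is the product of the $\partial_j^{2n_j}$ over the odd steps $j<h$.
\end{itemize}

Now let $u$ be a real harmonic function on $X$, vanishing at infinity in case 2. In case 1, choose
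\[\phi=(\widetilde S_1^{(0)})^{\epsilon_1}\cdots(\widetilde S_h^{(0)})^{\epsilon_h}\,\partial^{(0)}u,\qquad\text{so that}\qquad Q\phi=\pm\prod_{j\leq h}\partial_j^{2n_j+2\epsilon_j}\,\partial^{(0)}u\]
by Lemma~\ref{lem:S}. In case 2, choose $\phi=\partial^{(0)}u$. Take the coefficient of $v_0$, and replace $\partial_h^2$ by $-\Delta'$. We find a nonzero homogeneous polynomial $P$ such that $P(\partial_{y'})\,\mathcal Uu$ extends analytically from $X_0$ to $X$, for every such $u$.

Let $X^*$ be the set of points $(y',\beta_h)$ such that $X$ contains $(y',s)$ for all $|s|\leq|\beta_h|$ in case 1, or for all $|s|\geq|\beta_h|$ in case 2. This set is open, contains $X_0$ and differs from $X$. Let $C$ be its component containing $X_0$. Since $X$ is connected, it contains a boundary point $y^*=(p',\pm\beta^*)$ of $C$, with $\beta^*\geq0$. This point is not in $X^*$. So there is $p=(p',b)\notin X$ with $0\leq b<\beta^*$ in case 1, or with $b>\beta^*$ in case 2.

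Take the function $u$ of Lemma~\ref{lem:line} for this $p$. On $X^*\cup\{y'\neq p'\}$, the function $U=\mathcal Uu$ is even in $\beta_h$ and is annihilated by $\Delta'+\Du_h^2$. So $U(y',\Vert x^h\Vert)$ is harmonic, and $U$ is real analytic there. The extension of $P(\partial_{y'})U$ therefore agrees with $P(\partial_{y'})U$ on $C$. It then agrees with it on a small ball around $y^*$ minus the line $\{y'=p'\}$, because this set is connected for $d\geq3$ and meets $C$. As $U$ is even in $\beta_h$, this contradicts Lemma~\ref{lem:line}.
\end{proof}

\begin{remark}
The exclusion of $T=(0,N)$ is needed. In that case, write $z=\alpha+I_1\beta$ and $k=k_1$. For $s$ in the plane $\rr+I_1\rr$, a beta integral gives
\[\Vo_1\partial_\alpha^{2k}(s-z)^{-1}=(2k)!\,(s-z)^{-2k-1}\Big(\frac{s-z}{s-\bar z}\Big)^k,\]
with the last factor equal to $1$ for real $z$. This factor is single-valued on any simply connected symmetric domain that omits $s$. By Example~\ref{ex:qian} and Cauchy's formula, the interior step extends to every simply connected symmetric $D$.
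\end{remark}

\section{Nonexistence of local transforms for even steps}\label{sec:local}

To prove Theorem~\ref{thm:C}, we compare the behavior of isolated singularities in dimensions of opposite parity. We use Hadamard's theorem~\cite{hadamard}, see also~\cite[Ch.~5]{garabedian}: an operator in $\rr^m$, $m\geq3$, with principal part $\Delta$ and analytic coefficients, has near the diagonal a fundamental solution
\begin{equation}\label{eq:hadamard}
G_1(x,z)\,|x-z|^{2-m}+G_2(x,z)\log|x-z|,
\end{equation}
where $G_1,G_2$ are real analytic in $(x,z)$, and $G_2=0$ if $m$ is odd.

\begin{lemma}\label{lem:hadamard}
Let $w$ be a solution of such an operator in a punctured neighborhood of $0$, and let $e$ be a unit vector. For small $r>0$ and real $\zeta$ with $3r<|\zeta|<4r$,
\[w(\zeta e)=R_0(\zeta)+\sgn(\zeta)^mR_1(\zeta)+R_2(\zeta)\log|\zeta|.\]
Here $R_0$ is holomorphic for $|\zeta|<4r$, the functions $R_1,R_2$ are holomorphic for $3r<|\zeta|<4r$, and $R_2=0$ if $m$ is odd.
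\end{lemma}

\begin{proof}
Apply Green's formula on $r<|z|<12r$, with the solution~\eqref{eq:hadamard} of the adjoint operator and with pole $x=\zeta e$. The outer sphere contributes $R_0$. On the inner sphere,
\[|\zeta e-z|=|\zeta|\,\big(1-2\langle e,z\rangle\zeta^{-1}+r^2\zeta^{-2}\big)^{1/2},\]
and the last factor is holomorphic and nonzero for $|\zeta|>3r$. This gives the other two terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If the first $\sigma$ steps are odd, then~\eqref{eq:GS} is such a family. It is nonzero, by part 2 of Theorem~\ref{thm:A}.

Now let $h\leq\sigma$ be an even step. Let $\Phi_D:\M_0(D)\to\M_\sigma(D)$ be continuous $\rr$-linear maps that commute with restrictions. We prove that they vanish.

\medskip\noindent\emph{Localization.} Fix $p\in H_h$ lying on no other $H_j$, and a ball $B$ centered at $p$ that meets no other $H_j$. Fix a product $g$ of reflections $r_j$ with $j\neq h$, a set $K\not\ni h$, and a real linear form on $A$.

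For an $r_h$-invariant open set $O\subseteq B$, let $\mathcal N(O)$ consist of the functions $\psi$ on $O$ such that $\psi\circ g$ is monogenic on $gO$. These are the solutions of a Cauchy-Riemann operator in which some of the $I_j$ have changed sign. Let $E$ be its Cauchy kernel.

Given $\psi\in\mathcal N(O)$, extend $\psi\circ g$ by zero to the other reflected copies of $O$ and apply $\Phi$. Take the component $F_K$ of the result, apply the linear form, and restrict to $O$. Call the resulting real function $\Psi\psi$. The maps $\Psi$ are continuous and commute with restrictions.

The function $w=\Psi\psi$ is even in $\beta_h$. By the equation $\Delta^{(\sigma)}F_K=0$, the function $w(y',\Vert x^h\Vert)$ is a smooth solution of the operator
\[\Delta+\sum_{j\leq\sigma,\ j\neq h}\frac{2k_j}{\beta_j}\,\partial_j-\sum_{j\leq\sigma,\ j\in K}\frac{2k_j}{\beta_j^2}\]
in $m:=d+q_h-1\geq3$ variables. Its coefficients are analytic in the region considered. Note that $m-d$ is odd. Our first goal is to show that $\Psi\psi(p)=0$.

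\medskip\noindent\emph{The kernel on a line.} Let $e:=v_0$ and $p_s:=p+se$. Fix $a\in A$ and a multi-index $\gamma$. Expand
\[(\partial^\gamma E)(e+z)\,a=\sum_jP_j(z)\]
into homogeneous polynomials. They belong to $\mathcal N$ and satisfy $|P_j(z)|\leq C^{j+1}|z|^j$ for $z\in\cc^d$. For real $\zeta\neq0$ we have $E(\zeta y)=\sgn(\zeta)^d\zeta^{1-d}E(y)$. Expanding around $p_s$ and using the continuity of $\Psi$, we obtain for small real $s\neq t$
\begin{equation}\label{eq:kernel}
\Psi\big[(\partial^\gamma E)(\cdot-p_t)\,a\big](p_s)=\sgn(s-t)^d\,\Theta(s,t),
\end{equation}
where
\[\Theta(s,t):=\sum_j\frac{b_j(s)}{(s-t)^{j+|\gamma|+d-1}},\qquad b_j(s):=\Psi[P_j(\cdot-p_s)](p_s).\]

We claim that, for some $\eta>0$, the function $\Theta$ is holomorphic for complex $s\neq t$ with $|s|,|t|<\eta$. This follows from two estimates.

First, the values of $\Phi$ lift to harmonic functions. So there is $\eta>0$ such that, for every bounded $\psi\in\mathcal N(B)$, the function $s\mapsto\Psi\psi(p_s)$ extends holomorphically to $|s|<2\eta$, with modulus at most $C'\sup_B|\psi|$. Moreover, $P_j(\cdot-p_s)$ is a polynomial in $s$ with coefficients in $\mathcal N(B)$. After complexifying $\Psi$, we see that $b_j$ is holomorphic and $|b_j|\leq C_1^{j+1}$ on $|s|<2\eta$.

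Second, let $\varepsilon>0$ be small. Cover $\{p_s:-\eta\leq s\leq\eta\}$ by finitely many balls of radius $\varepsilon$ centered on this segment. The continuity of $\Psi$ on the doubled balls gives $|b_j|\leq C_\varepsilon(3C\varepsilon)^j$ on $[-\eta,\eta]$.

Apply the two-constants theorem to the disc $|s|<2\eta$ slit along $[-\eta,\eta]$. Since $\varepsilon$ is arbitrary, we get $|b_j|^{1/j}\to0$ uniformly on $|s|\leq\eta$. This proves the claim.

\medskip\noindent\emph{Parity.} Fix a small real $t$ and apply Lemma~\ref{lem:hadamard} at the point $p_t$. By~\eqref{eq:kernel},
\[\sgn(\zeta)^d\,\Theta(t+\zeta,t)=R_0(\zeta)+\sgn(\zeta)^mR_1(\zeta)+R_2(\zeta)\log|\zeta|\]
for the real points $\zeta$ of an annulus. On that annulus, $\Theta(t+\zeta,t)$ is holomorphic.
\begin{itemize}
\item If $d$ is even and $m$ is odd, then $\Theta-R_0$ equals both $R_1$ and $-R_1$. Hence $\Theta=R_0$.
\item If $d$ is odd and $m$ is even, then $R_2(\zeta)\log\zeta$ is single-valued on the annulus, so $R_2=0$. Then $R_0+R_1$ equals both $\Theta$ and $-\Theta$. Hence $\Theta=0$.
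\end{itemize}
In both cases, $\zeta\mapsto\Theta(t+\zeta,t)$ has a removable singularity at $0$. Its Laurent coefficients of negative index are holomorphic in $t$ and vanish for real $t$, so they vanish identically. Thus $\Theta$ extends holomorphically across $s=t$ near the origin. But $\Theta(0,t)$ contains only negative powers of $t$. Therefore $\Theta(0,t)\equiv0$.

\medskip\noindent\emph{Conclusion.} The function $y\mapsto\Psi[E(\cdot-y)\,a](p)$ is harmonic on $\rr^d\setminus\{p\}$. Since $\gamma$ was arbitrary, we have shown that it vanishes to infinite order at $p_t$ for small $t\neq0$. So it is zero. By Cauchy's formula, $\Psi\psi(p)=0$ for every $\psi$ defined near $p$.

Now sum over $g$, and let $K$, the linear form and $p$ vary. The components with $h\in K$ vanish on $H_h$ because they are odd. It follows that every $\Phi_D\phi$ vanishes on $D\cap H_h$.

We have $\Du_h\beta_h^i=c_i\beta_h^{i-1}$ with $c_i>0$ for $i\geq1$. So the equation $\debar^{(\sigma)}\Phi_D\phi=0$ forces, by induction, all the Taylor coefficients of $\Phi_D\phi$ in $\beta_h$ to vanish on $D\cap H_h$. Hence $\Phi_D=0$ whenever $D$ is connected and meets $H_h$.

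In particular, $\Phi$ annihilates each function $E_d(\cdot-y)\,a$, defined on the complement of the finite orbit of $y$ under the reflections. By Cauchy's formula, on a relatively compact symmetric open subset of any $D$, every element of $\M_0(D)$ is a uniform limit of finite sums of such functions. So $\Phi_D=0$ for all $D$.
\end{proof}

\section{Concluding remarks}

The conjecture of~\cite{GS} has a twofold answer. It holds for every list $T$ on the sets of Theorem~\ref{thm:A}, with a transform that extends the known ones. If it is read as asking for a nonzero continuous linear transform on all $T$-symmetric open sets, compatible with restrictions, then it fails as soon as one of the steps involved is even.

Theorem~\ref{thm:C} also explains why an even step needs two formulas. The interior and exterior steps coincide for an odd step, while for an even step they cannot be restrictions of one local operator. The separate treatment of positive and negative powers in~\cite{qian} reflects the same fact.

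We do not claim that $\Fu_\sigma$ is the only possible transform on the sets of Theorem~\ref{thm:A}. For instance, $\widetilde S_h$ could replace $S_h$ in Definition~\ref{def:steps}. Theorem~\ref{thm:optimal} concerns the transforms constructed here, whereas Theorem~\ref{thm:C} is independent of any such choice.

\end{document}
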